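\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\adele}{\mathbf{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\liec}{\mathfrak{c}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\height}{\mathrm{ht}}
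\newcommand{\GIT}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}

\title{Hilbert Schemes, a Weight Inequality and 2-Selmer Groups in ADE Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laga proved that in the family of curves attached to a simply laced Dynkin diagram, the $2$-Selmer group of the Jacobian has average size at most $3\cdot 2^{m-1}$, where $m$ is the number of marked points. We give a short proof of this theorem and of the orbit parametrisation behind it.

Rational and integral orbits are obtained from the Hilbert scheme of points in the plane, with no use of compactified Jacobians. The cusp, which was previously cut off by a separate calculation in each Dynkin type, is handled by a single inequality between the weights of a graded Lie algebra. The count then reduces to Fatou's lemma.
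\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

The method of Bhargava and Shankar \cite{BS} bounds the average size of a Selmer group in three steps. One identifies Selmer elements with rational orbits of a representation, shows that these orbits contain integral vectors, and counts the vectors in a fundamental domain. The domain is not compact, and the hardest part of the count is to control its cusp.

Thorne \cite{Th13} attached a family of curves and a representation to each simply laced Dynkin diagram. Laga \cite{Laga} carried out the three steps for all of these families. His first two steps rest on the geometry of compactified Jacobians of possibly reducible curves. His third rests on type-by-type calculations in the cusp, and he asks for a uniform replacement \cite[\S1.4]{Laga}. Here we shorten all three steps and supply such a replacement.

\subsection{Statement of results}

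Fix a row of Table \ref{table}, with $g\geq 1$, and let $r\geq 2$ be the rank of the diagram. Let $B=\A^r_{\Q}$ be the space of coefficients of the equation. We write the coefficients as $p_{d_1},\dots,p_{d_r}$, the subscript being the degree. The equation defines a family of affine curves $C^{\circ}\to B$. Adding $m$ marked points $\infty_1,\dots,\infty_m$ gives a family of projective curves $C\to B$ of genus $g$. Let $B^{\rs}$ be the open set over which $C$ is smooth, and for $b\in B^{\rs}$ let $J_b$ be the Jacobian of $C_b$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|l|}
\hline
Type & Equation & Genus & $m$ & $G$\\
\hline
$A_{2g}$ & $y^2=x^{2g+1}+p_2x^{2g-1}+\dots+p_{2g+1}$ & $g$ & 1 & $\SO_{2g+1}$\\
$A_{2g+1}$ & $y^2=x^{2g+2}+p_2x^{2g}+\dots+p_{2g+2}$ & $g$ & 2 & $\SO_{2g+2}/\mu_2$\\
$D_{2g+1}$, $g\geq2$ & $y(xy+p_{2g+1})=x^{2g}+p_2x^{2g-1}+\dots+p_{4g}$ & $g$ & 2 & $\SO_{2g+1}^2$\\
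$D_{2g+2}$ & $y(xy+p'_{2g+2})=x^{2g+1}+p_2x^{2g}+\dots+p_{4g+2}$ & $g$ & 3 & $\SO_{2g+2}^2/\mu_2$\\
$E_6$ & $y^3=x^4+(p_2x^2+p_5x+p_8)y+p_6x^2+p_9x+p_{12}$ & 3 & 1 & $\mathrm{Sp}_8/\mu_2$\\
$E_7$ & $y^3=x^3y+(p_2x+p_6)y^2+(p_8x+p_{12})y$ & 3 & 2 & $\mathrm{SL}_8/\mu_4$\\
 & $\qquad{}+p_{10}x^2+p_{14}x+p_{18}$ &&&\\
$E_8$ & $y^3=x^5+(p_2x^3+p_8x^2+p_{14}x+p_{20})y$ & 4 & 1 & $\mathrm{Spin}_{16}/\mu_2$\\
 & $\qquad{}+p_{12}x^3+p_{18}x^2+p_{24}x+p_{30}$ &&&\\
\hline
\end{tabular}
\caption{Thorne's curves and groups}\label{table}
\end{table}

The split group $G$ in the last column has a representation $V$ with $V\GIT G=B$, recalled in \S\ref{sec: Thorne}. Write $V_b$ for the fibre of $V$ over $b$. The following two theorems are the main results of \cite{Laga}.

\begin{theorem}\label{thm: orbits}
Let $k$ be a field of characteristic zero and let $b\in B^{\rs}(k)$. There is an injection $\eta_b\colon J_b(k)/2J_b(k)\hookrightarrow G(k)\backslash V_b(k)$, functorial in $k$. If $k$ is a number field, it extends to an injection of $\Sel_2J_b$.
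\end{theorem}

For $b\in B(\R)$ put $\height(b)=\max_i|p_{d_i}(b)|^{1/d_i}$. Finitely many congruence conditions define a compact open subset $\Sigma\subset\widehat{\Z}^r$, and we put
\[
\cF(\Sigma,X)=\{b\in\Z^r\cap\Sigma\cap B^{\rs}(\Q)\mid\height(b)<X\}.
\]

\begin{theorem}\label{thm: main}
For every nonempty compact open subset $\Sigma\subset\widehat{\Z}^r$,
\[
\limsup_{X\to\infty}\ \frac{1}{\#\cF(\Sigma,X)}\sum_{b\in\cF(\Sigma,X)}\#\Sel_2J_b\ \leq\ 3\cdot2^{m-1}.
\]
\end{theorem}

Since $s\leq m-1+2^{s-m}$ for every integer $s$, the bound $m+1/2$ for the average rank of $J_b(\Q)$ follows. We do not discuss the matching lower bound for the Selmer average, which is conditional in \cite{Laga}.

\subsection{Relation to other works}

Cases of Theorem \ref{thm: main} were first proved in \cite{BS,BG13,SW,Sha,BH,LagaE6}. The only earlier proof known to us that covers every type is \cite{Laga}. For the cusp it imports calculations from \cite{BG13,SW,Sha,Th15,RT18} and adds an appendix for $D_{2g+2}$. Later work on these families, such as \cite{Oller}, relies on the same calculations.

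We use no result from any of these papers. Our starting point is \cite{Th13}, and our other inputs are general theorems that are stated where they are needed.

Several ideas are borrowed. The plan of trivialising one universal torsor by means of the Raghunathan--Ramanathan theorem is taken from \cite{Laga}, where the use of that theorem is credited to Colliot-Th\'el\`ene. Purity on a regular surface is used to find integral orbits in \cite{RT21,LagaE6,Laga}. Mumford's coordinates appear in the construction of orbits for hyperelliptic curves in \cite{BG13,Th14}, and the non-integral part of a divisor is discarded in \cite{BG13}. Smoothness of relative Hilbert schemes of versal families is due to Shende \cite{She}; we include the short proof for our families. Averaging over the group is Bhargava's idea; see \cite{Poo} for an adelic account of \cite{BS}, and \cite{BSS} for a version with test functions. The first step of our cusp argument is dual to the transversality that makes Hessenberg varieties smooth \cite{GKM}. We have not found its application to the cusp, or the analysis of the case of equality, in the literature.

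\subsection{Method of proof}

Multiplication by $2$ gives a $G$-torsor on the relative Jacobian, with an equivariant map to $V$. We pull it back to the scheme $\cH_d$ of length $d$ subschemes of the affine curves. This scheme is smooth, and the torsor is defined away from codimension $2$. Each equation in Table \ref{table} has free coefficients at $1,x,\dots,x^{g-1}$, so Mumford's chart of $\cH_g$ is an affine space. Restricting the torsor to lines in this chart gives Theorem \ref{thm: orbits}. For large $p$, every class in $J_b(\Q_p)/2J_b(\Q_p)$ comes from a $\Z_p$-point of some $\cH_d$, and purity then gives an integral representative. At no point do we need to describe the orbits above the discriminant.

A position in the cusp is described by an element $\xi$ of the Lie algebra of a split maximal torus of $G$. Its contribution to the count is smaller than the main term by a factor $X^{\Psi(\xi)}$, where
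\begin{equation}\label{eq: Psi}
\Psi(\xi)=\sum_{\beta}\beta-\sum_a(a-1)_+ .
\end{equation}
Here $\beta$ and $a$ run over the positive eigenvalues of $\xi$ on $\Lie G$ and on $V$ respectively, with multiplicity. The vectors $v$ being counted involve only eigenvalues $\leq1$. For a regular semisimple such $v$, the map $\ad v$ matches each $a>1$ with some $\beta\geq a-1$, so $\Psi(\xi)\geq0$. A trace identity shows that equality forces $\xi=0$ or makes $v$ conjugate to the Kostant section (Theorem \ref{thm: weights}).

This provides an integrable majorant for the lattice point count, so we may let $X\to\infty$ under the integral sign. No error terms are needed. The conjugates of the Kostant section contribute at most $2^{m-1}$ to the average, and the other orbits contribute at most the Tamagawa number $2^m$.

\subsection{Organisation and notation}

Section \ref{sec: background} collects known results. Sections \ref{sec: Hilb}--\ref{sec: integral} construct rational and integral orbits. Section \ref{sec: count} counts them, and Section \ref{sec: average} deduces Theorem \ref{thm: main}.

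We write $t_+=\max(t,0)$. The adeles of $\Q$ are denoted by $\adele$, and places of $\Q$ by $w$. Stabilisers are denoted by $Z_G(\cdot)$, and Lie algebras by gothic letters.

\section{Background}\label{sec: background}

\subsection{Thorne's construction}\label{sec: Thorne}

Let $H/\Q$ be the split adjoint group of the chosen type. Fix a pinning, with maximal torus $T$, Weyl group $W$ and simple root vectors $X_{\alpha}$, and let $\bar P=T\bar N$ be the opposite Borel subgroup. Put $E=\sum X_{\alpha}$ and let $\check\rho$ be the half-sum of the positive coroots. Let $\vartheta$ be the pinned automorphism that acts on roots as $-w_0$, where $w_0\in W$ is the longest element. Define
\[
\theta=\vartheta\circ\Ad\check\rho(-1),\qquad G=(H^{\theta})^{\circ},\qquad V=\lieh^{\theta=-1}.
\]
The involution $\theta$ preserves $T$ and $\bar N$, fixes $\check\rho$ and negates $E$. The torus $A=(T^{\theta})^{\circ}$ is a split maximal torus of $G$. Complete $E$ to an $\mathfrak{sl}_2$-triple $(E,2\check\rho,E')$ and put $\kappa=E+\mathfrak z_{\lieh}(E')$. By \cite[Theorem 1.2]{Kos}, the action map
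\begin{equation}\label{eq: Kostant}
\bar N\times\kappa\longrightarrow E+\Lie\bar P
\end{equation}
is an isomorphism.

\begin{proposition}[Thorne]\label{prop: Thorne}
One can identify $V\GIT G$ with $B$, each $p_{d_i}$ being homogeneous of degree $d_i$, so that the following hold. Write $\pi\colon V\to B$ for the quotient map.
\begin{enumerate}
\item We have $B=\lieh\GIT H=\liet\GIT W$, and $n:=\dim V$ equals $d_1+\dots+d_r$.
\item The regular semisimple locus of $V$ is $V^{\rs}=\pi^{-1}(B^{\rs})$. The centraliser in $\lieh$ of a point of $V^{\rs}$ is a Cartan subalgebra contained in $V$. Over an algebraically closed field, $G$ acts transitively on these subalgebras, and on $V_b$ for each $b\in B^{\rs}$.
\item The slice $\kappa$ lies in $V$ and is the image of a section $b\mapsto\kappa_b$ of $\pi$. The map $G\times B\to V$, $(\gamma,b)\mapsto\gamma\kappa_b$, is \'etale.
\item The family $C\to B$ is flat and projective, with reduced and connected geometric fibres. The marked points are disjoint sections of its smooth locus, with complement $C^{\circ}$.
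\item Over $B^{\rs}$ there is an isomorphism $\iota$ of finite \'etale group schemes from the $2$-torsion of the relative Jacobian to $Z_G(\kappa)$.
\end{enumerate}
\end{proposition}
\begin{proof}
All references are to \cite{Th13}. See \S2 for Parts 1 and 2, Proposition 3.4 and Lemma 3.5 for Part 3, and Theorem 3.8, Corollary 3.16 and Lemma 4.9 for Part 4. Corollary 4.12 gives Part 5 at the generic point, which suffices because $B^{\rs}$ is normal.
\end{proof}

In particular $G\times B^{\rs}\to V^{\rs}$ is a torsor under the commutative group $Z_G(\kappa)$, and $Z_G(v)\simeq J_b[2]$ for all $b\in B^{\rs}(k)$ and $v\in V_b(k)$.

The list of groups $G$ in Table \ref{table} is classical; it can be read from the Kac diagrams in \cite[\S7]{RLYG}. It shows that $G$ is semisimple and gives the first half of
\begin{equation}\label{eq: numerology}
\#\pi_1(G)=2^m,\qquad [H^{\theta}:G]\leq2^{m-1}.
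\end{equation}
For the second half, let $Z$ be the centre of the simply connected cover $H_{sc}$. The involution $\theta$ inverts a maximal torus and hence inverts $Z$. As $H_{sc}^{\theta}$ is connected \cite[Theorem 8.1]{Ste}, lifting $h$ to $\tilde h\in H_{sc}$ and forming $\tilde h^{-1}\theta(\tilde h)$ embeds $H^{\theta}/G$ in $Z/Z^2$. This group has order $2^{m-1}$ in each row.

\subsection{Regular centralisers}

\begin{lemma}\label{lem: DG}
We have $T^W=1$. For every $B$-scheme $Y$, the group $Z_H(\kappa)(Y)$ is naturally the group of $W$-equivariant morphisms $f\colon Y\times_B\liet\to T$.
\end{lemma}
\begin{proof}
If the reflection $s_{\alpha}$ fixes $t\in T$, then $\alpha^{\vee}(\alpha(t))=1$. Since $r\geq2$, some root pairs to $1$ with $\alpha^{\vee}$, and applying it gives $\alpha(t)=1$. As $H$ is adjoint, this proves $T^W=1$.

A theorem of Donagi and Gaitsgory \cite{DG}, in the form \cite[Proposition 2.4.7]{Ngo}, identifies $Z_H(\kappa)(Y)$ with the group of equivariant $f$ such that $\alpha(f(y))\neq-1$ for every root $\alpha$ and every geometric point $y$ fixed by $s_{\alpha}$. We have just seen that this condition is automatic.
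\end{proof}

\subsection{Torsors}

We use four general facts about torsors under a connected reductive group.
\begin{enumerate}
\item[(T1)] If the group is defined over a field $k$ of characteristic zero, every torsor on $\A^1_k$ is pulled back from $k$ \cite{RR}.
\item[(T2)] A generically trivial torsor over a discrete valuation ring is trivial \cite{Nis,Guo}.
\item[(T3)] A torsor on the punctured spectrum of a regular local ring of dimension $2$, under a reductive group over that ring, extends over the closed point \cite[Th\'eor\`eme 6.13]{CTS}.
\item[(T4)] For a split semisimple group over a number field, a torsor that is trivial at every place is trivial \cite[\S4]{Kot}. Over $\Q$, the Tamagawa number of such a group is the order of its fundamental group \cite{Lan,Ono}.
\end{enumerate}

\section{The relative Hilbert scheme}\label{sec: Hilb}

\subsection{The equations}

Write the equation of $C_b^{\circ}$ as $F_b=F_0+\sum_i p_{d_i}(b)M_i=0$, where the $M_i$ are monomials in $x,y$ up to sign. In every row of Table \ref{table}, these monomials include $1,x,\dots,x^{g-1}$. Let $B'\supset B^{\rs}$ be the open subset of $B$ over which the fibres of $C$ are geometrically integral.

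\begin{lemma}\label{lem: equations}
\begin{enumerate}
\item For every field $k/\Q$ and $b\in B(k)$, the $M_i$ span $k[x,y]/(\partial_xF_b,\partial_yF_b)$.
\item The complement of $B'$ has codimension at least $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $b=0$ the ideals in types $A,D,E_6,E_7,E_8$ are
\[
(x^r,y),\quad(xy,\,y^2-(r-1)x^{r-2}),\quad(x^3,y^2),\quad(x^2y,\,x^3-3y^2),\quad(x^4,y^2),
\]
and Part 1 holds by inspection. Give $x,y$ positive weights for which $F_0$ is homogeneous. Each $M_i$ has smaller weight than $F_0$, so the general case follows by induction on the weight.

For Part 2 we find the reducible fibres. A curve $y^2=f(x)$ is reducible only if $f$ is a square. A curve $xy^2+py=f(x)$ is reducible only if $p=f(0)=0$ or $p^2+4xf$ is a square. In both types the condition of being a square is either impossible or of codimension $g+1$. In type $E$, a reducible $F_b$ has a root $y=q(x)$ in $\bar k[x]$. Comparing degrees excludes this for $E_6$ and $E_8$. For $E_7$ it forces $q=0$, that is, $p_{10}=p_{14}=p_{18}=0$.
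\end{proof}

Let $J=\Pic^0_{C/B'}$. This is a smooth separated group scheme over $B'$ with connected fibres, and it parametrises line bundles of degree zero \cite[\S9.3, Theorem 1]{BLR}.

\subsection{Basic properties}

For $d\geq0$, let $\cH_d\subset B\times\Hilb^d(\A^2)$ be the scheme of pairs $(b,D)$ such that $F_b$ vanishes on $D$. The same definition gives a model over $\Z$. Let $U_d\subset\cH_d$ be the open subset where $b\in B'$ and $D$ lies in the smooth locus of $C_b$. For $\mathbf n\in\Z^m$ with $\sum n_i=d$, there is an Abel--Jacobi morphism
\[
j_{\mathbf n}\colon U_d\to J,\qquad(b,D)\mapsto\Big[D-\sum n_i\infty_i\Big].
\]

\begin{proposition}\label{prop: Hilb}
\begin{enumerate}
\item The scheme $\cH_d$ is smooth over $\Q$ of pure dimension $r+d$.
\item The complement of $U_d$ has codimension at least $2$.
\item The open subset $M\subset\cH_g$ on which $1,x,\dots,x^{g-1}$ is a basis of $\cO_D$ is isomorphic to $\A^{r+g}$.
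\end{enumerate}
\end{proposition}
\begin{proof}
The scheme $\Hilb^d(\A^2)$ is smooth of dimension $2d$ \cite{Fog}, and $\cH_d$ is the zero scheme of the section $F_b|_D$ of the rank $d$ vector bundle with fibres $\cO_D$. Consider the derivative of this section at a zero. Varying $b$ shows that its image contains each $M_i$. Moving $D$ to first order along an arbitrary polynomial vector field shows that it contains the image of the ideal $(\partial_xF_b,\partial_yF_b)$. The derivative is therefore surjective by Lemma \ref{lem: equations}, which proves Part 1.

A geometric point of $\cH_d$ above $b$ consists of a subscheme of some length $\ell$ supported on the finite singular set of $C_b^{\circ}$, and a divisor of degree $d-\ell$ on the smooth locus. Subschemes of the plane of length $\ell>0$ supported at a given point form a family of dimension $\ell-1$ \cite{Bri}. So the fibre above $b$ has dimension at most $d$, and its part with $\ell>0$ has dimension at most $d-1$. That part is empty for $b\in B^{\rs}$. The complement of $U_d$ thus has dimension at most $\max\{(r-2)+d,\,(r-1)+(d-1)\}$, which proves Part 2.

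The subschemes $D\subset\A^2$ for which $1,\dots,x^{g-1}$ is a basis of $\cO_D$ are those with ideal $(u(x),y-q(x))$, where $u$ is monic of degree $g$ and $\deg q<g$. They form an affine space $\A^{2g}$. The condition $F_b(x,q(x))\equiv0\pmod u$ expresses the coefficients of $1,\dots,x^{g-1}$ in $F_b$ as polynomials in the coefficients of $u,q$ and the other $r-g$ coordinates of $b$. This proves Part 3.
\end{proof}

\section{Constructing orbits}\label{sec: orbits}

\subsection{The universal torsor}

Multiplication by $2$ on $J$ is \'etale and surjective, so it is a torsor under the \'etale $B'$-group $J[2]$.

\begin{lemma}\label{lem: extend}
The isomorphism $\iota$ extends to a homomorphism $J[2]\to Z_G(\kappa)$ over $B'$.
\end{lemma}
\begin{proof}
Put $Y=J[2]$. The scheme $Y\times_B\liet$ is \'etale over $\liet$ and hence smooth. By Lemma \ref{lem: DG}, $\iota$ corresponds to a $W$-equivariant map from a dense open subset of $Y\times_B\liet$ to the finite constant group $T[2]$. Such a map is locally constant, so it extends equivariantly to all of $Y\times_B\liet$. By the same lemma, $\iota$ extends to a morphism $Y\to Z_H(\kappa)$. By density this is a homomorphism with values in $G$.
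\end{proof}

Let $\cT$ be the quotient of $G\times J$ by $J[2]$, where $z$ acts by $(\gamma,Q)\mapsto(\gamma\iota(z),Q+z)$. The map $(\gamma,Q)\mapsto2Q$ makes $\cT$ a $G$-torsor over $J$. For $Q\in J_b$, the formula $\varphi(\gamma,Q)=\gamma\kappa_b$ defines a $G$-equivariant morphism $\varphi\colon\cT\to V$.

Let $b\in B^{\rs}(k)$. Sending $\gamma\kappa_b$ to the cocycle $\sigma\mapsto\gamma^{-1}\sigma(\gamma)$ gives the usual bijection \cite[I.5.4]{SerGC}
\begin{equation}\label{eq: AIT}
G(k)\backslash V_b(k)\simeq\ker\big(\HH^1(k,J_b[2])\to\HH^1(k,G)\big).
\end{equation}
Let $\delta\colon J_b(k)/2J_b(k)\hookrightarrow\HH^1(k,J_b[2])$ be the descent map. A geometric point $(\gamma,Q)$ above $P\in J_b(k)$ defines a $k$-point of $\cT$ exactly when $\gamma^{-1}\sigma(\gamma)=\iota(\sigma Q-Q)$ for all $\sigma$. Hence $\delta(P)$ lies in the kernel in \eqref{eq: AIT} if and only if the torsor $\cT_P$ is trivial, and the corresponding orbit is then $\varphi(\cT_P(k))$. We call the vectors in these orbits \emph{soluble}.

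\begin{lemma}\label{lem: soluble}
For $k=\Q_w$, the soluble vectors form an open and closed subset of $V^{\rs}(k)$.
\end{lemma}
\begin{proof}
After the \'etale base change $G\times B^{\rs}\to V^{\rs}$, the map $\varphi$ becomes the projection $G\times J|_{B^{\rs}}\to G\times B^{\rs}$. So $\varphi$ is smooth and proper over $V^{\rs}$, and is therefore open and closed on $k$-points.
\end{proof}

\subsection{Proof of Theorem \ref{thm: orbits}}

Let $P\in J_b(k)$. We show that $\cT_P$ is trivial. By (T2) for $k[[t]]$, it is enough to do so over $K=k((t))$. The advantage of $K$ is that $J_b(K)$ is Zariski dense, by the implicit function theorem.

Let $j=j_{(g,0,\dots,0)}$. The fibre $M_b$ is a nonempty open subset of $\Sym^gC_b$, so $j\colon M_b\to J_b$ is birational. Both $2J_b(K)$ and $P+2J_b(K)$ are Zariski dense. We can therefore find $u_0,u_1\in M_b(K)$ with
\[
j(u_0)\in2J_b(K),\qquad j(u_1)\in P+2J_b(K).
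\]
The set $M\setminus U_g$ has codimension at least $2$ in the affine space $M$ and contains neither point. The lines joining it to $u_0$ or $u_1$ lie in a proper closed subset. So for a general $u_2\in M(K)$, the lines $u_0u_2$ and $u_2u_1$ are contained in $U_g$. By (T1), the torsor $j^*\cT$ is constant on both lines. It is trivial at $u_0$, hence at $u_1$. As $\delta(j(u_1))=\delta(P)$ over $K$, the torsor $\cT_P$ is trivial over $K$.

Thus $\delta$ lands in the kernel in \eqref{eq: AIT}, and this defines $\eta_b$. If $k$ is a number field, applying this to its completions shows that a Selmer class has everywhere locally trivial image in $\HH^1(k,G)$. By (T4), $\Sel_2J_b$ also lies in the kernel. \qed

\section{Integral representatives}\label{sec: integral}

Fix a lattice $V(\Z)\subset V(\Q)$ with a basis of weight vectors for $A$.

\begin{theorem}\label{thm: integral}
There is an integer $N$ such that for every prime $p\nmid N$ and every $b\in\Z_p^r\cap B^{\rs}(\Q_p)$, each soluble orbit in $V_b(\Q_p)$ meets $V(\Z_p)$.
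\end{theorem}

Let $Z_d$ be the closure of $\cH_d\setminus U_d$ in the integral model of $\cH_d$. By spreading out, we may choose an even $N$ such that the following hold over $\Z[1/N]$.
\begin{itemize}
\item The group $G$ is reductive and acts on $V$, the map $\pi$ is defined, and $C\to B$ is as in Proposition \ref{prop: Thorne}(4).
\item For $0\leq d\leq g$, the scheme $\cH_d$ is smooth. For the finitely many $\mathbf n$ with $\sum n_i=d$ and all $|n_i|\leq g$, the torsor $j_{\mathbf n}^*\cT$ and its equivariant map to $V$ extend to $\cH_d\setminus Z_d$.
\end{itemize}

\begin{lemma}\label{lem: purity}
Let $p\nmid N$, let $Y$ be a smooth $\Z_p$-scheme of positive relative dimension, and let $Z\subset Y$ be closed of codimension at least $2$. Let $\cE$ be a $G$-torsor on $Y\setminus Z$ with an equivariant map $\varphi\colon\cE\to V$. If the generic point of $s\in Y(\Z_p)$ is not in $Z$, then $\varphi(\cE_s(\Q_p))$ meets $V(\Z_p)$.
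\end{lemma}
\begin{proof}
Replace $Y$ by the spectrum of its local ring $(R,\mathfrak m)$ at the closed point of $s$, and let $I$ be the ideal of $s$. The only primes containing $I$ are $I$ and $\mathfrak m$, and $I\notin Z$. Suppose that $\dim R>2$. By prime avoidance, some $f\in I\setminus\mathfrak m^2$ lies in no generic point of $Z$ other than $\mathfrak m$. Then $\Spec R/f$ is regular, contains $s$, and meets $Z$ in codimension at least $2$. Repeating this, we may assume that $\dim R=2$.

By (T3), $\cE$ now extends over $R$. The extension is a regular scheme and $V$ is affine, so $\varphi$ extends across the closed fibre, which has codimension $2$. The fibre of the extension at $s$ has a $\Z_p$-point, by Lang's theorem and Hensel's lemma. Its image under $\varphi$ lies in $V(\Z_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: integral}]
Let $P\in J_b(\Q_p)$. By Riemann--Roch, $P=[D-g\infty_1]$ with $D$ effective of degree $g$. Write $D=D'+D''$, where $D'$ is the part supported at affine points with integral coordinates, and put $d=\deg D'$.

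Let $\mathcal C$ be the projective curve over $\Z_p$ defined by $b$. Each point of $D''$ specialises to a marked point, where $\mathcal C$ is smooth. So $D''$ extends to a Cartier divisor on $\mathcal C$ with special fibre $\sum e_i\infty_i$, where $e_i\geq0$ and $\sum e_i=g-d$. The line bundle $\cO(D''-\sum e_i\infty_i)$ is trivial on the special fibre. It is therefore a square, because the Kummer sequence and proper base change give
\[
\Pic(\mathcal C)/2\hookrightarrow\HH^2(\mathcal C,\mu_2)=\HH^2(\mathcal C_{\mathbb F_p},\mu_2).
\]
Hence $P\equiv j_{\mathbf n}(b,D')$ modulo $2J_b(\Q_p)$, with $\mathbf n=(g-e_1,-e_2,\dots,-e_m)$. The schematic closure of $D'$ in $\A^2_{\Z_p}$ is finite flat of degree $d$, so it defines a point $s\in\cH_d(\Z_p)$. Apply Lemma \ref{lem: purity} to $s$ and $j_{\mathbf n}^*\cT$, using Proposition \ref{prop: Hilb}(2).
\end{proof}

\section{Geometry-of-numbers}\label{sec: count}

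\subsection{Counting irreducible orbits}

For $b\in B^{\rs}(\Q)$, call $v\in V_b(\Q)$ \emph{reducible} if it lies in $H^{\theta}(\Q)\kappa_b$, and \emph{irreducible} otherwise. Let $s(b)$ be the number of elements of $\Sel_2J_b$ whose orbit is irreducible. By \eqref{eq: numerology} there are at most $2^{m-1}$ reducible orbits, so
\begin{equation}\label{eq: reducible}
\#\Sel_2J_b\leq2^{m-1}+s(b).
\end{equation}
This section proves the following bound, in which $\widehat{\Z}^r$ has volume $1$.

\begin{theorem}\label{thm: count}
For every compact open subset $\Sigma\subset\widehat{\Z}^r$,
\[
\limsup_{X\to\infty}X^{-n}\sum_{b\in\cF(\Sigma,X)}\frac{s(b)}{\#J_b[2](\Q)}\leq2^m\cdot2^r\vol(\Sigma).
\]
\end{theorem}

Let $\liea=\Lie A(\R)\subset\liet_{\R}$. Give $\lieh$ the invariant form for which coroots have square length $2$, and use it to identify $\liet_{\R}$ with its dual. For $\xi\in\liea$, write $V_{\leq t}$ for the sum of the eigenspaces of $\ad\xi$ in $V$ with eigenvalue at most $t$. Define $V_{>t}$, $\lieg_{<t}$ and so on in the same way. Recall the function $\Psi$ from \eqref{eq: Psi}. All that we need to know about the cusp is the next proposition, which is proved in \S\ref{sec: cusp}.

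\begin{proposition}\label{prop: cusp}
There is a constant $c>0$ such that $\Psi(\xi)\geq c|\xi|$ for every $\xi\in\liea$ for which $V_{\leq1}$ contains an irreducible vector.
\end{proposition}

\subsection{Measures and test functions}

Let $\omega_V$ and $\omega_B$ be the standard volume forms for the lattices $V(\Z)$ and $\Z^r$. The pullback of $\omega_V$ along the \'etale map $G\times B\to V$ is $G$-invariant and nowhere zero. Units on $B$ are constant, so this pullback is $\omega_G\wedge\omega_B$ for an invariant volume form $\omega_G$ over $\Q$. These forms define measures at every place, and the product measure on $G(\adele)$ is the Tamagawa measure.

Let $k=\Q_w$. For a measurable function $\phi\geq0$ on $V(k)$, put $O_{\phi}(v)=\int_{G(k)}\phi(\gamma v)\,d\gamma$. As $\omega_G$ is bi-invariant, the form $\omega_V/\omega_B$ on a regular semisimple fibre pulls back to $\omega_G$ along every orbit map. Integration along the fibres of $\pi$ gives
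\begin{equation}\label{eq: Fubini}
\int_{V(k)}\phi=\int_{B^{\rs}(k)}\frac{1}{\#J_b[2](k)}\sum_{v\in G(k)\backslash V_b(k)}O_{\phi}(v)\,db.
\end{equation}
Put $\Omega_p=\Z_p^r$ and $\Omega_{\infty}=[-1,1]^r$.

\begin{lemma}\label{lem: test}
There is a bounded, compactly supported function $\phi_w\geq0$ on $V(k)$, continuous on $V^{\rs}(k)$, with the following property. If $v\in V^{\rs}(k)$ and $\pi(v)\in\Omega_w$, then $O_{\phi_w}(v)$ is $1$ for soluble $v$ and $0$ otherwise.
\end{lemma}
\begin{proof}
The Cartan subalgebras contained in $V$ form a homogeneous space under $G$. Those defined over $k$ therefore fall into finitely many $G(k)$-orbits \cite[III.4.4]{SerGC}. The restriction of $\pi$ to each of them is finite, hence proper on $k$-points. So a single compact set meets every regular semisimple orbit above $\Omega_w$. Choose a continuous, compactly supported $\psi\geq0$ that is large enough on a neighbourhood of this set to give $O_{\psi}\geq1$ on all these orbits.

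The action of $G$ on $V^{\rs}$ is proper, since $G\times V^{\rs}\to V^{\rs}\times_BV^{\rs}$ is finite. Hence $O_{\psi}$ is finite and continuous on $V^{\rs}(k)$. Let $\phi_w$ be $\psi/\max(1,O_{\psi})$ on soluble vectors and $0$ elsewhere. It is continuous on $V^{\rs}(k)$ by Lemma \ref{lem: soluble}.
\end{proof}

\subsection{Averaging and the proof of Theorem \ref{thm: count}}

Let $S$ be a finite set of places containing $\infty$, the primes dividing $N$, and the primes at which $\Sigma$ imposes a condition. Define a function on $V(\adele)$ by
\[
\phi(v)=\prod_{w\in S}\phi_w(v_w)\prod_{p\notin S}\mathbf 1_{V(\Z_p)}(v_p)
\]
if $\pi(v)\in(-1,1)^r\times\Sigma$, and by $\phi(v)=0$ otherwise. It is bounded, compactly supported and continuous almost everywhere. For an abelian variety of dimension $g$ over $\Q_w$, the cokernel and kernel of multiplication by $2$ on rational points have orders in the ratio $|2|_w^{-g}$. As $2,\infty\in S$, equation \eqref{eq: Fubini} and the product formula give
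\begin{equation}\label{eq: mass}
\int_{V(\adele)}\phi=2^r\vol(\Sigma).
\end{equation}

Let $X\geq1$ act on $V(\adele)$ by scaling the real component. For $\gamma\in G(\Q)\backslash G(\adele)$ put
\[
\Theta_X(\gamma)=X^{-n}\sum_{v\in V(\Q)\text{ irreducible}}\phi(X^{-1}\gamma^{-1}v).
\]

\paragraph{Unfolding.} Summing over the irreducible $G(\Q)$-orbits, we have
\[
\int_{G(\Q)\backslash G(\adele)}\Theta_X=X^{-n}\sum_{v}\frac{1}{\#Z_G(v)(\Q)}\int_{G(\adele)}\phi(X^{-1}\gamma^{-1}v)\,d\gamma.
\]
Suppose that $v$ comes from $\Sel_2J_b$ with $b\in\cF(\Sigma,X)$. Then $v$ is soluble at every place. The vector $X^{-1}v$ is soluble over $\R$ too, by Lemma \ref{lem: soluble} and the connectedness of $\R_{>0}$. The last integral is a product of local integrals. Those at $w\in S$ equal $1$, and those at $p\notin S$ are at least $\vol G(\Z_p)$ by Theorem \ref{thm: integral}. Therefore
\begin{equation}\label{eq: unfold}
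\int_{G(\Q)\backslash G(\adele)}\Theta_X\geq\prod_{p\notin S}\vol G(\Z_p)\cdot X^{-n}\sum_{b\in\cF(\Sigma,X)}\frac{s(b)}{\#J_b[2](\Q)}.
\end{equation}

\paragraph{The pointwise limit.} Let $f$ be a bounded, compactly supported function on $V(\adele)$ that is continuous almost everywhere. Then the Riemann sums $X^{-n}\sum_{v\in V(\Q)}f(X^{-1}v)$ tend to $\int f$. This is clear when $f$ is the indicator of a real box times a coset of a compact open subgroup, and the general case follows by approximation from above and below. Since $G(\adele)$ preserves the measure on $V(\adele)$, \eqref{eq: mass} gives
\begin{equation}\label{eq: pointwise}
\limsup_{X\to\infty}\Theta_X(\gamma)\leq2^r\vol(\Sigma)\qquad\text{for every }\gamma.
\end{equation}

\paragraph{An integrable majorant.} Choose positive roots $\Phi_G^+$ for $(G,A)$, and let $\bar N_G$ be the unipotent subgroup generated by the negative root groups. We recall reduction theory \cite{God}. The quotient $G(\Q)\backslash G(\adele)$ is covered by a Siegel set $\mathfrak S$ of elements $\gamma=ue^{-\zeta}k$. Here $u$ lies in a compact subset of $\bar N_G(\adele)$, $k$ lies in a maximal compact subgroup of $G(\adele)$, and $\zeta\in\liea$ satisfies $\beta(\zeta)\geq-c_0$ for all $\beta\in\Phi_G^+$, with $c_0$ fixed. The elements $e^{\zeta}\gamma$ stay in a compact set, and the Haar measure is proportional to
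\[
\exp\Big(-\sum_{\beta\in\Phi_G^+}\beta(\zeta)\Big)\,du\,d\zeta\,dk.
\]

Let $\gamma\in\mathfrak S$. The vectors $v$ that contribute to $\Theta_X(\gamma)$ have $X^{-1}e^{\zeta}v$ in a fixed compact subset of $V(\adele)$. So they have bounded denominators, and their coordinates of weight $\lambda$ are $O(Xe^{-\lambda(\zeta)})$. After multiplication by a fixed integer, these coordinates are integers of absolute value at most
\[
L^{1-\lambda(\xi)},\qquad\text{where }L=c_1X,\quad\xi=\zeta/\log L,
\]
and $c_1>1$ is a constant. In particular $v\in V_{\leq1}$. So if $\Theta_X(\gamma)\neq0$, Proposition \ref{prop: cusp} applies to $\xi$. The $n$ weights $\lambda$ sum to zero, so the number of contributing vectors is at most
\[
3^n\prod_{\lambda}L^{(1-\lambda(\xi))_+}=3^nL^{\,n+\sum_{\lambda}(\lambda(\xi)-1)_+}=3^nL^{\,n-\Psi(\xi)}\exp\Big(\sum_{\beta\in\Phi_G^+}|\beta(\zeta)|\Big).
\]
We have $|\beta(\zeta)|\leq\beta(\zeta)+2c_0$ and $L^{-\Psi(\xi)}\leq e^{-c|\zeta|}$. Hence, uniformly in $X$,
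\[
\Theta_X(\gamma)\ll\exp\Big(\sum_{\beta\in\Phi_G^+}\beta(\zeta)-c|\zeta|\Big),
\]
and the right-hand side is integrable over $\mathfrak S$.

\paragraph{Conclusion.} The volume of $G(\Q)\backslash G(\adele)$ is $2^m$, by (T4) and \eqref{eq: numerology}. The majorant allows us to apply Fatou's lemma to \eqref{eq: pointwise}, so $\limsup\int\Theta_X\leq2^m\cdot2^r\vol(\Sigma)$. Combine this with \eqref{eq: unfold} and let $S$ grow. As $G$ is semisimple, $\prod_{p\notin S}\vol G(\Z_p)$ tends to $1$. This proves Theorem \ref{thm: count}. \qed

\subsection{Cutting off the cusp}\label{sec: cusp}

It remains to prove Proposition \ref{prop: cusp}. As in \eqref{eq: Psi}, the letters $a$ and $\beta$ now run over the positive eigenvalues of $\xi\in\liea$ on $V$ and $\lieg$. The invariant form is nondegenerate on $V$ and on $\lieg$, so the eigenvalues on each are symmetric about $0$.

\begin{lemma}\label{lem: trace}
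For every $\xi\in\liea$ we have $\sum a^2-\sum\beta^2=2(\xi,\xi)$.
\end{lemma}
\begin{proof}
It suffices to show that $\tr_{\lieh}(\theta\circ\ad x\circ\ad x')=-4(x,x')$ for $x,x'\in\lieg_{\mathbb C}$. Decompose $\lieh_{\mathbb C}$ under a Cartan subalgebra $\liec\subset V_{\mathbb C}$. Then $\theta$ exchanges the root spaces $\lieh_{\alpha}=\mathbb Ce_{\alpha}$ and $\lieh_{-\alpha}$, and the vectors $k_{\alpha}=e_{\alpha}+\theta e_{\alpha}$ for $\alpha>0$ form an orthogonal basis of $\lieg_{\mathbb C}$.

The operator $\theta\circ\ad k_{\alpha}\circ\ad k_{\alpha'}$ sends the weight space $\lieh_{\lambda}$ into the sum of the spaces $\lieh_{-\lambda\pm\alpha\pm\alpha'}$. So $\lambda$ contributes to the trace only if $2\lambda=\pm\alpha\pm\alpha'$. All roots have the same length, so this forces $\alpha=\alpha'$ and $\lambda\in\{0,\pm\alpha\}$. The trace may then be computed in the copy of $\mathfrak{sl}_2$ belonging to $\alpha$. Rescale $k_{\alpha}$ so that it is conjugate to the coroot. Then $(k_{\alpha},k_{\alpha})=2$, and $k_{\alpha}$ has eigenvalues $\pm2$ on $V\cap\mathfrak{sl}_2$ and $0$ on $\lieg\cap\mathfrak{sl}_2$. The trace is $-8$, as required.
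\end{proof}

\begin{theorem}[Weight inequality]\label{thm: weights}
Let $\xi\in\liea$ and suppose that $V_{\leq1}$ contains a vector $v\in V^{\rs}(\Q)$. Then $\xi$ lies in a bounded set independent of $v$, and $\Psi(\xi)\geq0$. If $\Psi(\xi)=0$, then $\xi=0$ or $v$ is reducible.
\end{theorem}
\begin{proof}
Let $\liec\subset V$ be the centraliser of $v$.

\emph{Step 1: the inequality.} For $t\geq0$, the map $\ad v$ sends $V_{<-t-1}$ into $\lieg_{<-t}$. It is injective there, because $V_{<0}$ consists of nilpotent elements and $\liec$ of semisimple ones. By symmetry, $\dim V_{>t+1}\leq\dim\lieg_{>t}$. Hence
\[
\Psi(\xi)=\int_0^{\infty}\big(\dim\lieg_{>t}-\dim V_{>t+1}\big)\,dt\geq0.
\]
If equality holds, the multisets $\{\beta\}$ and $\{a-1\mid a>1\}$ coincide, so
\begin{equation}\label{eq: match}
\sum\beta(\beta+1)=\sum_{a>1}a(a-1).
\end{equation}

\emph{Step 2: the position of $\xi$.} Choose simple roots $\alpha_1,\dots,\alpha_r$ for $(H,T)$ such that $x_i:=(\alpha_i,\xi)\geq0$ for all $i$. The subalgebra generated by $v$ and $\lieh_{\leq0}$ is parabolic and $\theta$-stable. It contains $\liec$, since it contains the regular semisimple element $v$. As $\theta=-1$ on $\liec$, its set of $\liec$-roots is closed under negation, so it equals $\lieh$.

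If $x_i>0$, then $\lieh_{\leq0}$ lies in the proper subalgebra spanned by $\liet$ and the root spaces whose $\alpha_i$-coefficient is at most $0$. So $v$ does not lie in this subalgebra:
\begin{equation}\label{eq: support}
\text{if $x_i>0$, then $v$ has a nonzero component at a positive root involving $\alpha_i$.}
\end{equation}
Since $v\in V_{\leq1}$, it follows that $0\leq x_i\leq1$ for all $i$. This bounds $\xi$.

\emph{Step 3: the case of equality.} Suppose that $\Psi(\xi)=0$ and $\xi\neq0$. Let $\varpi_i$ be the fundamental weights and $\rho=\sum\varpi_i$. We show that $\xi=\rho$. Summing over the positive roots gives $\sum a+\sum\beta=2(\rho,\xi)$. Subtracting the identity of Lemma \ref{lem: trace} and using \eqref{eq: match}, we find
\begin{equation}\label{eq: defect}
2(\rho-\xi,\xi)=\sum a(1-a)+\sum\beta(\beta+1)=\sum_{a\leq1}a(1-a)\leq\sum_{\alpha>0}(\alpha,\xi)\big(1-(\alpha,\xi)\big)_+ .
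\end{equation}

For $I\subset\{1,\dots,r\}$ put $\varpi_I=\sum_{i\in I}\varpi_i$, and let $\rho_I$ be half the sum of the positive roots supported on $I$. The vector $\varpi_I-\rho_I$ pairs to $0$ with $\alpha_j$ for $j\in I$, and to $-(\rho_I,\alpha_j)\geq0$ for $j\notin I$. So it is dominant. As the diagram is connected, it is nonzero when $I$ is nonempty and proper. Two nonzero dominant vectors in an irreducible root system have positive inner product. Therefore
\begin{equation}\label{eq: dominant}
(\rho_I,\xi)\leq(\varpi_I,\xi),\quad\text{strictly if $I$ is nonempty and proper.}
\end{equation}

Now choose $I$ at random, omitting each index $i$ independently with probability $x_i$. The expectation of $\varpi_I$ is $\rho-\xi$. By the union bound, a positive root $\alpha$ is supported on $I$ with probability at least $(1-(\alpha,\xi))_+$. So \eqref{eq: defect} and \eqref{eq: dominant} give
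\[
2(\rho-\xi,\xi)\leq2\,\mathbb E(\rho_I,\xi)\leq2\,\mathbb E(\varpi_I,\xi)=2(\rho-\xi,\xi).
\]
Equality holds throughout, so $I$ is almost surely empty or full. This means that $(1-x_i)x_j=0$ whenever $i\neq j$. Some $x_j$ is nonzero and $r\geq2$, so every $x_i$ equals $1$. Thus $\xi=\rho$.

\emph{Step 4: reducibility.} Write $v=e+v'$, where $e$ has eigenvalue $1$ and $v'\in V_{\leq0}$. The only positive roots with $(\alpha,\rho)\leq1$ are the simple ones. By \eqref{eq: support}, $e$ is therefore a sum of nonzero vectors, one from each simple root space, and it defines a pinning of $H$. The adjoint group $H(\Q)$ acts simply transitively on pinnings, so there is a unique $h\in H(\Q)$ with $h\xi=\check\rho$ and $he=E$. The element $\theta(h)$ has the same property, so $h\in H^{\theta}(\Q)$.

Now $hv\in E+\Lie\bar P$. By \eqref{eq: Kostant}, $hv=u\kappa_b$ for a unique $u\in\bar N(\Q)$, where $b=\pi(v)$. Both $hv$ and $\kappa_b$ lie in $V$, so applying $-\theta$ gives $\theta(u)=u$. Hence $v\in H^{\theta}(\Q)\kappa_b$.
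\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: cusp}]
Let $\Xi$ be the set of $\xi$ in question. For a given $v$, the condition $v\in V_{\leq1}$ is closed in $\xi$ and depends only on which weight components of $v$ vanish. So $\Xi$ is a finite union of closed sets. By Theorem \ref{thm: weights}, it is compact and the continuous function $\Psi$ is positive on $\Xi\setminus\{0\}$. Near $0$ we have $\Psi(\xi)=\sum_{\beta\in\Phi_G^+}|\beta(\xi)|$, which is a norm because $G$ is semisimple. Hence $\Psi(\xi)/|\xi|$ has a positive lower bound on $\Xi\setminus\{0\}$.
\end{proof}

\section{The average size of the 2-Selmer group}\label{sec: average}

We have only to remove the denominators from Theorem \ref{thm: count}.

\begin{lemma}\label{lem: thin}
For every $\varepsilon>0$, the set of $b\in\Z^r\cap B^{\rs}(\Q)$ with $J_b[2](\Q)\neq0$ lies in a compact open subset $\Sigma_{\varepsilon}\subset\widehat{\Z}^r$ of volume less than $\varepsilon$.
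\end{lemma}
\begin{proof}
By Lemma \ref{lem: DG}, a section of $J[2]$ over a dense open subset of $B^{\rs}$ corresponds to a $W$-equivariant map from an open subset of $\liet$ to $T[2]$. This map is constant, with value in $T^W=1$. So the finite cover of $B^{\rs}$ by the nonzero points of $J[2]$ has no rational section, and our set is thin in the sense of Serre. A thin subset of $\Z^r$ is a finite union of sets, each of which misses a fixed positive proportion of the classes modulo $p$ for infinitely many primes $p$ \cite[\S3.6]{SerTop}. The lemma follows from the Chinese remainder theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Since $\#J_b[2](\Q)\leq4^g$, we have
\[
\sum_{b\in\cF(\Sigma,X)}s(b)\leq\sum_{b\in\cF(\Sigma,X)}\frac{s(b)}{\#J_b[2](\Q)}+4^g\sum_{b\in\cF(\Sigma_{\varepsilon},X)}\frac{s(b)}{\#J_b[2](\Q)}.
\]
Moreover $\#\cF(\Sigma,X)\sim2^r\vol(\Sigma)X^n$, because $\sum d_i=n$ and the integral points of $B\setminus B^{\rs}$ have density zero. Apply Theorem \ref{thm: count} to both sums and let $\varepsilon\to0$. The upper limit of the average of $s(b)$ is at most $2^m$. By \eqref{eq: reducible}, that of $\#\Sel_2J_b$ is at most $2^{m-1}+2^m=3\cdot2^{m-1}$.
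\end{proof}

\end{document}
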